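\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath, amscd, mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\Chp}{\mathbf{Ch}_{pe}}
\newcommand{\dgCat}{\mathbf{dgCat}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\op}{^{\mathrm{op}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm-main}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}

\begin{document}

\title[Morita cohomology via a poset of open sets]{Morita Cohomology and Locally Constant Sheaves via a Poset of Open Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

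\begin{abstract}
We give a short proof of Holstein's theorem that the Morita cohomology of a space is the dg-category of homotopy locally constant sheaves of perfect complexes. It applies to every space with a good hypercover.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Morita cohomology} $\cat H^M(X)$ of a topological space $X$ is a dg-category introduced by Holstein in \cite{HolsteinA}. In \cite{HolsteinB} he described it in terms of sheaves, provided $X$ has a bounded locally finite good hypercover. We give a simpler proof of this description, which needs neither boundedness nor local finiteness.

\begin{mainthm}
If $X$ has a good hypercover then, over any commutative ring, $\cat H^M(X)$ is quasi-equivalent to the dg-category $LC_H(X)$ of homotopy locally constant sheaves of perfect complexes.
\end{mainthm}

We keep from the hypercover only a poset of open sets, and compare both sides with cofibrant diagrams of complexes on this poset. For $\cat H^M(X)$ the comparison comes down to forming one pushout. For $LC_H(X)$ the point is that the open sets of a hypercover which contain a given point form a \emph{directed} set. So the left adjoint of restriction to the poset is computed on stalks by directed colimits, and a single commutative square gives both full faithfulness and essential surjectivity. We use no \v Cech complexes and quote no strictification theorem or descent theorem for categories of sheaves.

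\subsection{Set-up}
Let $k$ be a commutative ring and $X$ a topological space. A hypercover of $X$ consists of a simplicial set $K$ and an open set $V_a \subset X$ for every simplex $a$, such that for each $x \in X$ the collection $K_x = \{a \mid x \in V_a\}$ is a simplicial subset and every map $\partial\Delta^n \to K_x$, $n \geq 0$, extends over $\Delta^n$. (This is the usual covering condition, read at the point $x$.) As in \cite{HolsteinB} the hypercover is \emph{good} if, indexing each level by its connected pieces, all the $V_a$ are contractible. We assume that $X$ has a good hypercover. We do not assume that $X$ is locally contractible.

Call a poset \emph{direct} if it has a strictly increasing map to $\mathbb N$, the degree, and \emph{directed} if it is non-empty and any two elements have an upper bound. The hypercover is used only through the following lemma.

\begin{lemma}\label{lemma-poset}
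There are a direct poset $I$ and contractible open sets $U_i \subset X$ for $i \in I$, with $U_i \supset U_j$ whenever $i \leq j$, such that:
\begin{enumerate}
\item[(a)] for every $x \in X$ the poset $I_x = \{i \mid x \in U_i\}$ is directed;
\item[(b)] the nerve $NI$ is weakly equivalent to $\Sing X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the set of open sets of the form $V_a$, ordered by reverse inclusion. They cover $X$. Suppose $x \in V_a \cap V_b$ with $a \in K_m$ and $b \in K_n$. Embed $\Delta^m \sqcup \Delta^n$ in $\Delta^{m+n+1}$ as the front and back faces. Filling one simplex at a time, we extend $(a,b)\colon \Delta^m \sqcup \Delta^n \to K_x$ to a simplex $c$ of $K_x$. Then $x \in V_c \subset V_a \cap V_b$, so $P$ satisfies (a).

In particular every finite intersection of members of $P$ is a union of members of $P$. For any open cover with this property, the homotopy colimit of the diagram of its members and their inclusions is weakly equivalent to $X$ \cite[Proposition 4.6(c)]{DI}. Here the members are contractible, so $P$ satisfies (b). If the chains in $P$ have bounded length, as is assumed in \cite{HolsteinB}, then $P$ is direct and we take $I = P$.

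In general let $I$ consist of the finite subsets $i \subset P$ having a member $U_i$ that is contained in all the others. Ordered by inclusion, $I$ is direct, with degree given by cardinality. If $V \in P$ lies in $U_i \cap U_j$ then $i \cup j \cup \{V\}$ is an upper bound of $i$ and $j$ whose open set is $V$. This proves (a). It also shows that $\{i \mid U_i \supset V\}$ is directed, hence contractible, for every $V \in P$. By Quillen's Theorem A \cite{Quillen} the map $NI \to NP$ is a weak equivalence, which proves (b).
\end{proof}

We fix such an $I$ and such $U_i$ from now on.

\begin{rk}
Covers like $P$ go back to McCord \cite{McCord}. Passing from $P$ to $I$ is a standard reindexing device from shape theory \cite[Chapter I]{MS}.
\end{rk}

\subsection{Morita cohomology}
Let $\Ch$ be the category of unbounded complexes of $k$-modules with the projective model structure, and let $\Chp$ be the dg-category of cofibrant perfect complexes. We regard all dg-categories as small in a larger universe and use Tabuada's model structure on $\dgCat$ \cite{Tabuada}. Its weak equivalences are the quasi-equivalences. A dg-functor $p\colon \cat C \to \cat D$ is a fibration if it is surjective on hom-complexes and every isomorphism $pA \to B$ in $H^0\cat D$ lifts to an isomorphism in $H^0 \cat C$ with source $A$.

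Over an arbitrary ring $\cat H^M(X)$ is by definition the derived cotensor $(\Chp)^{\Sing X}$. In any model category the derived cotensor depends only on the weak homotopy type of the exponent, and the cotensor with a nerve is the homotopy limit of a constant diagram \cite[Chapters 16 and 19]{Hirschhorn}. So Lemma \ref{lemma-poset}(b) gives
\begin{equation}\label{eq-holim}
\cat H^M(X) \simeq (\Chp)^{NI} \simeq \holim_{I\op} \Chp.
\end{equation}

\begin{rk}
There are other approaches besides that of \cite{HolsteinB}. Chuang, Holstein and Lazarev \cite{CHL} describe locally constant complexes by twisted modules over singular cochains. They use the homotopy theory of Maurer--Cartan elements, and assume that $X$ is locally contractible and $k$ has finite homological dimension.

Monodromy equivalences of $\infty$-categories are proved by Lurie \cite[Appendix A]{Lurie} and by Haine, Porta and Teyssier \cite{HPT}. In that language the quickest route to the theorem is to use that locally constant hypersheaves form a homotopy invariant hypersheaf of $\infty$-categories. This rests on descent for $\infty$-topoi, and to reach a statement about dg-categories one also needs their comparison with $k$-linear stable $\infty$-categories. The argument below needs neither. Besides basic homotopical algebra, its inputs are the nerve theorem quoted in Lemma \ref{lemma-poset} and the classical homotopy invariance of sheaf cohomology with constant coefficients.
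\end{rk}

\section{Strictification}

\subsection{Background on diagrams}
Recall that in a dg-model category the complex $\uHom(A,F)$, for $A$ cofibrant and $F$ fibrant, computes morphisms in the homotopy category. Thus weak equivalences between cofibrant sources, or between fibrant targets, induce quasi-isomorphisms on it, and a weak equivalence between fibrant cofibrant objects is a homotopy equivalence.

Let $J$ be a direct poset. The category $\Ch^J$ of diagrams is a dg-model category with levelwise weak equivalences and fibrations, whose hom-complexes consist of graded natural transformations. Every diagram is fibrant. A diagram $A$ is cofibrant if and only if for all $j \in J$ the map
\[ L_jA := \colim_{i<j} A_i \longrightarrow A_j \]
is a cofibration, that is, a degreewise split injection with cofibrant cokernel. The values and the colimit of a cofibrant diagram are cofibrant. See \cite[Sections 2.3 and 5.1]{Hovey}.

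A diagram $A$ with cofibrant values has an explicit cofibrant replacement $\epsilon\colon QA \to A$, a form of the bar resolution. By induction on the degree of $j$, let
\[ L_jQA \longrightarrow (QA)_j \xrightarrow{\ \epsilon_j\ } A_j \]
be the factorization of $L_jQA \to L_jA \to A_j$ through its mapping cylinder. The first map is a cofibration since $L_jQA$ and $A_j$ are cofibrant, and the second is a homotopy equivalence. Colimits and mapping cylinders are dg-functors, so $Q$ is a dg-functor and $\epsilon$ is dg-natural.

\begin{defn}
Let $\cat L(J) \subset \Ch^J$ be the full dg-subcategory of cofibrant diagrams $A$ such that every $A_j$ is perfect and every map $A_i \to A_j$ is a quasi-isomorphism.
\end{defn}

\subsection{Strictification for constant diagrams}
We will show:

\begin{thm}\label{thm-strict}
For every direct poset $J$ the dg-category $\cat L(J)$ is quasi-equivalent to $\holim_{J\op} \Chp$.
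\end{thm}

Diagrams in $\cat L(J)$ restrict to diagrams of the same kind on any downward closed subset, such as $J_{\leq j}$ or $J_{<j}$. The next two lemmas say that $j \mapsto \cat L(J_{\leq j})$ is a fibrant replacement of the constant diagram $\Chp$. We write $\underline M$ for the constant diagram on a complex $M$.

\begin{lemma}\label{lemma-const}
The dg-functor $c_j\colon \Chp \to \cat L(J_{\leq j})$, $M \mapsto Q\underline M$, is a quasi-equivalence.
\end{lemma}

\begin{proof}
Let $e\colon \cat L(J_{\leq j}) \to \Chp$ be evaluation at the greatest element $j$. On hom-complexes it is the map
\[ \uHom(A,B) \longrightarrow \uHom(A, \underline{B_j}) = \uHom(A_j,B_j) \]
induced by the weak equivalence $B \to \underline{B_j}$, so $e$ is quasi-fully faithful. The composite $ec_j$ is a quasi-equivalence, because $\epsilon_j$ is a dg-natural homotopy equivalence from it to the identity. Hence $e$ is a quasi-equivalence, and so is $c_j$.
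\end{proof}

\begin{lemma}\label{lemma-fib}
The restriction $\cat L(J_{\leq j}) \to \cat L(J_{<j})$ is a fibration.
\end{lemma}

\begin{proof}
Let $A, B \in \cat L(J_{\leq j})$ and let $f$ be a morphism of any degree between their restrictions. To extend $f$ over $j$ is to extend the graded map $L_jA \to L_jB \to B_j$ to $A_j$. This can be done because $L_jA \to A_j$ is degreewise split.

Now let $A \in \cat L(J_{\leq j})$ and let $f\colon A|_{J_{<j}} \to B$ be a homotopy equivalence in $\cat L(J_{<j})$. Extend $B$ and $f$ over $j$ by the pushout
\[
\begin{CD}
L_jA @>>> A_j \\
@V{L_jf}VV @VV{f_j}V \\
L_jB @>>> B_j.
\end{CD}
\]
The bottom map is a cofibration, so the extended diagram $B$ is cofibrant. The map $L_jf$ is a homotopy equivalence and the horizontal maps are injections with the same cokernel, so $f_j$ is a quasi-isomorphism. Thus $f\colon A \to B$ is a weak equivalence of cofibrant diagrams. It follows that $B$ lies in $\cat L(J_{\leq j})$ and that $f$ is a homotopy equivalence.
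\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-strict}]
A diagram, or a morphism of diagrams, is the same as a compatible family of its restrictions to the subsets $J_{\leq i}$, and the conditions defining $\cat L$ can be checked on these subsets. So we have strict limits
\[ \cat L(J) = \lim_{i \in J\op} \cat L(J_{\leq i}), \qquad \cat L(J_{<j}) = \lim_{i<j} \cat L(J_{\leq i}). \]
By the second equality and Lemma \ref{lemma-fib} the diagram $j \mapsto \cat L(J_{\leq j})$ is Reedy fibrant. As $J\op$ is an inverse category, its limit $\cat L(J)$ is therefore its homotopy limit \cite[Section 5.1]{Hovey}. The functors $c_j$ commute with restriction, so by Lemma \ref{lemma-const} they form a levelwise quasi-equivalence from the constant diagram $\Chp$ to this one.
\end{proof}

\begin{rk}
Theorem \ref{thm-strict} takes the place of the strictification theorem of \cite{HolsteinB}, which is adapted from Spitzweck \cite{Spitzweck}, and of its subsequent restriction to perfect complexes. Cofibrant diagrams of weak equivalences on direct categories, and their extension one object at a time, are familiar from Szumi{\l}o's theory of frames \cite{Szumilo}; see \cite{Heidemann} for frames in dg-categories.
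\end{rk}

\section{Homotopy locally constant sheaves}

We equip presheaves of complexes on $X$ with the local projective model structure, see \cite{CG}. This is a dg-model category whose homotopy category is the derived category of sheaves of $k$-modules. The weak equivalences are the stalkwise quasi-isomorphisms. The cofibrations and trivial fibrations are those of the projective model structure; in particular a cofibrant presheaf has cofibrant values. The fibrant objects are the hypersheaves, and for fibrant $F$ the complex $F(U)$ computes the hypercohomology of $U$ with coefficients in the sheafification of $F$.

\begin{defn}
Following \cite{HolsteinB}, let $LC_H(X)$ be the dg-category of fibrant cofibrant presheaves that are weakly equivalent, on a neighbourhood of each point, to the constant sheaf on a perfect complex.
\end{defn}

A presheaf $F$ restricts to a diagram $rF \in \Ch^I$ with $(rF)_i = F(U_i)$. Conversely, a diagram $A \in \Ch^I$ defines a presheaf
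\[ (SA)(W) = \colim_{\{i \,\mid\, W \subset U_i\}} A_i. \]
A graded map $SA \to F$ is a compatible family of graded maps $A_i \to F(W)$ for $W \subset U_i$, and such a family is determined by the maps with $W = U_i$. So there is a dg-adjunction
\[ \uHom(SA,F) \cong \uHom(A,rF). \]
Since $r$ preserves trivial fibrations, $S$ preserves cofibrant objects.

\begin{lemma}\label{lemma-stalks}
Let $A \in \cat L(I)$, $F \in LC_H(X)$ and $x \in U_i$. Then the natural maps $A_i \to (SA)_x$ and $F(U_i) \to F_x$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Taking the colimit over all open $W \ni x$ gives $(SA)_x = \colim_{I_x} A$. By Lemma \ref{lemma-poset}(a) this is a directed colimit along quasi-isomorphisms, which proves the first claim.

The cohomology sheaves $\mathcal H^q$ of $F|_{U_i}$ are locally constant. Their \'etal\'e spaces are thus covering spaces, and lifting a contraction of $U_i$ trivializes them. So $\mathcal H^q$ is constant with value $H^q(F_x)$, and it vanishes for all but finitely many $q$ because $F_x$ is perfect. Sheaf cohomology with constant coefficients is homotopy invariant on arbitrary topological spaces \cite[Section II.11]{Bredon}. Hence $H^0(U_i,\mathcal H^q) = H^q(F_x)$ and $H^p(U_i,\mathcal H^q) = 0$ for $p>0$. The hypercohomology spectral sequence
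\[ H^p(U_i, \mathcal H^q) \Longrightarrow H^{p+q}(F(U_i)) \]
collapses, and its edge map $H^q(F(U_i)) \to H^q(F_x)$ is an isomorphism.
\end{proof}

\begin{propn}\label{propn-equiv}
The composite $Qr$ defines a quasi-equivalence $LC_H(X) \to \cat L(I)$.
\end{propn}

\begin{proof}
Let $F \in LC_H(X)$ and $i \leq j$. Applying Lemma \ref{lemma-stalks} at a point of $U_j$ shows that $F(U_i) \to F(U_j)$ is a quasi-isomorphism of perfect complexes. So $QrF$ lies in $\cat L(I)$.

Let $A \in \cat L(I)$ and let $\phi\colon A \to rF$ be a map of diagrams with adjoint $\phi^\flat\colon SA \to F$. Whenever $x \in U_i$ we have a commutative square
\[
\begin{CD}
A_i @>{\phi_i}>> F(U_i) \\
@VVV @VVV \\
(SA)_x @>{\phi^\flat_x}>> F_x
\end{CD}
\]
whose vertical maps are quasi-isomorphisms by Lemma \ref{lemma-stalks}. The $U_i$ are non-empty and cover $X$, so
\begin{equation}\label{eq-iff}
\phi \text{ is a weak equivalence} \iff \phi^\flat \text{ is a weak equivalence.}
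\end{equation}

For $F, G \in LC_H(X)$ consider the maps
\[ \uHom(F,G) \xrightarrow{Qr} \uHom(QrF,QrG) \xrightarrow{\epsilon_*} \uHom(QrF,rG). \]
The second is a quasi-isomorphism. The adjunction identifies the last complex with $\uHom(SQrF,G)$ and, by naturality of $\epsilon$, identifies the composite with precomposition by $\epsilon^\flat\colon SQrF \to F$. By \eqref{eq-iff} this is a weak equivalence of cofibrant presheaves. As $G$ is fibrant the composite is a quasi-isomorphism, and so $Qr$ is quasi-fully faithful.

Given $A \in \cat L(I)$, choose a trivial cofibration $SA \to F$ with $F$ fibrant. Then $F$ is also cofibrant. The adjoint map $A_i \to F(U_i)$ defines a map from the constant presheaf on $A_i$ to $F|_{U_i}$. On the stalk at $x \in U_i$ it is $A_i \to (SA)_x \to F_x$, a quasi-isomorphism by the first part of Lemma \ref{lemma-stalks}. Hence $F \in LC_H(X)$. Now \eqref{eq-iff} shows that $A \to rF$ is a weak equivalence. So $A$ and $QrF$ are both cofibrant replacements of $rF$, and are therefore homotopy equivalent. Thus $Qr$ is quasi-essentially surjective.
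\end{proof}

We arrive at the main result.

\begin{thm}\label{thm-main}
If $X$ has a good hypercover then, over any commutative ring, $\cat H^M(X)$ is quasi-equivalent to the dg-category $LC_H(X)$ of homotopy locally constant sheaves of perfect complexes.
\end{thm}

\begin{proof}
By \eqref{eq-holim}, Theorem \ref{thm-strict} and Proposition \ref{propn-equiv},
\[ \cat H^M(X) \simeq \holim_{I\op} \Chp \simeq \cat L(I) \simeq LC_H(X). \qedhere \]
\end{proof}

\begin{rk}
Restriction to the open sets of the hypercover is also the comparison functor in \cite{HolsteinB}. There an inverse is built from a basis of contractible open sets, and hom-complexes are compared separately through \v Cech complexes and homotopy ends. Working with the left adjoint removes both steps. Comparing sheaves with diagrams on a poset through such an adjunction is classical for simplicial complexes, see \cite[Section 8.1]{KS}.
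\end{rk}

\begin{rk}
Perfectness was needed only to bound the cohomology sheaves in Lemma \ref{lemma-stalks}. For unbounded fibers that lemma follows from the homotopy invariance of locally constant hypersheaves proved in \cite{HPT}. With this substitution the same proof gives the variant with fiber $\Ch$ mentioned in \cite{HolsteinB}.
\end{rk}

\end{document}
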